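# Projection tests are fully efficient for high dimensional change points with unknown covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** A test for a change in the mean of a high dimensional series keeps its size under general dependence between the components if the data are first projected onto one direction. This appears to cost power, since the best direction involves the change and the inverse covariance matrix, and neither may be estimable. We prove that for Gaussian errors there is asymptotically no such cost. Take any class of changes and covariance matrices, in any dimension, and any test that is consistent on this class with $n$ observations. Then the univariate CUSUM test along a single data driven direction is consistent on the same class with $(1+o(1))n$ observations. A bounded number of successive projections matches the whole power function to any prescribed accuracy. The proofs rest on an exact identity that turns a nonlinear statistic into a linear one, using three additional noise vectors and no knowledge of the covariance. The identity also gives a sharp converse to the Cramér–Rao inequality for covariance mixtures, and with it the power envelope of all tests for a change in a known direction.

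**Keywords:** CUSUM; Data Driven Projections; High Dimensional Efficiency; Power Envelope; Unknown Covariance

**AMS Subject Classification:** 62M10; 62H15; 62C07

## 1 Introduction

Tests for a change in the mean of many series must combine evidence across components. They use sums of squares (Horváth and Hušková, 2012), thresholding (Enikeeva and Harchaoui, 2019; Liu, Gao and Samworth, 2021) or regularised inverse covariance matrices (Song, Wen and Feng, 2026). Each method is designed for a particular kind of change, and its critical values depend on assumptions about the dependence between the components.

Aston and Kirch (2014) studied the alternative of projecting the data onto a direction $p$ and applying a univariate test. The size is then robust to this dependence. For a change $\Delta$ and error covariance $\Sigma$, the power is governed by their high dimensional efficiency
$$
\mathcal E_1(\Delta,p)=\frac{|\langle p,\Delta\rangle|}{\|p\|_\Sigma},\qquad \|p\|_\Sigma^2=p^\top\Sigma p,
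$$
and $T$ observations detect the change when $\sqrt T\,\mathcal E_1\to\infty$. The oracle $p=\Sigma^{-1}\Delta$ is best. In dimension $d$, the panel statistic loses a factor $d^{1/4}$ against it, and a random projection loses $d^{1/2}$. They asked whether data driven projections can improve on random ones, how several projections should be combined, and how a prior distribution should be used.

Answers are known for particular classes. Läuter (1996) obtained exact tests from directions that depend on the scatter matrix. Wang and Samworth (2018) estimate a sparse direction of change, and Liu, Yu, Zhong and Li (2024) estimate a sparse oracle direction, by sample splitting or sequentially. Kim and Ramdas (2024) show that sample splitting attains the minimax rate for dense alternatives, with a factor $\sqrt2$ lost in local power. For general sets of directions, even the detection radius under identity covariance is a current subject of study (Abdalla, Paouris and Vershynin, 2026).

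This paper compares projections with *all* tests, for *all* classes of changes and covariances, with no relation between $d$ and $T$. There are three main results.

1. Whatever any test detects consistently, one data driven projection detects with asymptotically the same number of observations (Theorem 2.2).
2. Finitely many successive projections match the power function of any test, uniformly in $d$, $\Delta$ and $\Sigma$ (Theorem 2.4).
3. If the direction of change is known and $\Sigma$ has a prior, the oracle projection with $\Sigma$ replaced by its posterior mean is at most three observations behind any procedure, in terms of Fisher information. The number three cannot be reduced (Theorem 3.1).

For known $\Sigma$ there is a classical link between testing and estimating a direction, through the likelihood ratio formula of Kailath (1969) and the martingale representation of Clark (1970). In it, the direction is the gradient of a statistic smoothed with $N(0,\Sigma)$ noise. When $\Sigma$ is unknown, such noise can still be sampled from the residuals. The usual formula for the gradient, however, contains $\Sigma^{-1}$. Lemma 2.1 removes this obstacle.

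The basic model is
$$
X_t=\mu+\Delta\,g(t/T)+e_t\in\mathbb R^d,\qquad 1\le t\le T, \tag{1.1}
$$
and the null hypothesis is $H_0:\Delta=0$. Covariance matrices are positive definite throughout. Power is compared under the first of the following assumptions. Size is controlled under the second or the third.

**Assumption $\mathcal A$.1.** The $e_t$ are i.i.d. $N(0,\Sigma)$.

**Assumption $\mathcal A$.2.** The $e_t$ are i.i.d. and centred with covariance $\Sigma$. For some fixed $\nu>2$ and $C$, $\;\mathrm E|\langle p,e_t\rangle|^\nu\le C\|p\|_\Sigma^\nu$ for all $p$.

**Assumption $\mathcal A$.3.** The $e_t$ are independent, and each $e_t$ has the same law as $-e_t$.

By Rosenthal's inequality, $\mathcal A$.2 contains the linear error model of Aston and Kirch. Assumption $\mathcal A$.3 requires neither moments nor identical distributions.

Section 2 contains the first two results and Section 3 deals with prior information. Section 4 concludes, and the proofs are collected in Section 5.

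## 2 Change points and data driven projections

### 2.1 Noise vectors and linearisation

Under $\mathcal A$.1, orthonormal contrasts of observations with a common mean are independent $N(0,\Sigma)$ vectors. We call them *noise vectors*. If $g$ is given, an orthogonal transformation of the time index turns (1.1) into the grand mean, $T-2$ noise vectors and
$$
Y\sim N(\theta,\Sigma),\qquad \theta=\kappa_T\Delta,\qquad \kappa_T^2=\sum_t\big(g(t/T)-\bar g\big)^2, \tag{2.1}
$$
all independent. Here $\bar g$ is the average of the $g(t/T)$.

Let $\sigma$ be the uniform distribution on the unit sphere $S^2\subset\mathbb R^3$.

**Lemma 2.1.** *Let $W_1,W_2,W_3$ be independent $N(0,\Sigma)$ vectors and let $f$ be continuously differentiable with bounded gradient. Put*
$$
\mathcal Lf=\int_{S^2}\nabla f(\omega_1W_1+\omega_2W_2+\omega_3W_3)\,\sigma(d\omega).
$$
*Then $\mathrm E\,\mathcal Lf=\mathrm E\,\nabla f(W_1)$ and*
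$$
\mathrm E\|\mathcal Lf\|_\Sigma^2=\mathrm E\Big(\frac{f(W_1)-f(-W_1)}2\Big)^2\le \mathrm Ef(W_1)^2. \tag{2.2}
$$

The vector $\mathcal Lf$ is computed without $\Sigma$. The projection onto it responds to a small shift of the mean as $f$ does on average, and under the null its variance is no larger. The right side of (2.2) involves neither the dimension nor the derivatives of $f$. The identity is a Gaussian relative of the Plancherel formula for the $k$-plane transform (Solmon, 1976).

### 2.2 Efficiency of a single projection

Consider at most one change, $g(u)=1_{\{u>\vartheta\}}$, at an unknown location $\vartheta\in[\vartheta_0,1-\vartheta_0]$, where $0<\vartheta_0<1/2$ is fixed.

**Definition 2.1.** For each $n$ let $\Theta_n$ be an arbitrary set of pairs $(\Delta,\Sigma)$ of dimension $d_n$. The sequence $(\Theta_n)$ is *detectable with $n$ observations* if there are tests for series of length $n$ whose two error probabilities tend to zero under $\mathcal A$.1, uniformly in $(\Delta,\Sigma)\in\Theta_n$, $\mu$ and $\vartheta$.

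These benchmark tests have to control the size only for the covariances that occur in $\Theta_n$. They may use any knowledge of that set.

Given an integer $b$ and a direction $\hat p$, put $T_b=\lfloor T/b\rfloor$ and $y_j=\langle\hat p,X_{jb}\rangle$ for $j\le T_b$. Let $\bar y$ and $\hat\tau^2$ be the sample mean and variance of the $y_j$. The projection CUSUM statistic is
$$
\mathcal C=\max_{k\le T_b}\frac{1}{\hat\tau\sqrt{T_b}}\Big|\sum_{j\le k}(y_j-\bar y)\Big| .
$$

**Theorem 2.2.** *Let $(\Theta_n)$ be detectable with $n$ observations, let $0<\epsilon<1$ and put $T=\lceil(1+\epsilon)n\rceil$. There are an integer $b=b(\epsilon,\vartheta_0)$ and a direction $\hat p\ne0$, computed from the $X_t$ with $t$ not divisible by $b$, such that the following hold.*

*a) Under $\mathcal A$.1, both $\sqrt T\,\mathcal E_1(\Delta,\hat p)$ and $\mathcal C$ tend to infinity in probability, uniformly in $(\Delta,\Sigma)\in\Theta_n$, $\mu$ and $\vartheta$.*

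*b) Under $H_0$ and $\mathcal A$.2, with any covariance, $\mathcal C$ converges in law to $\sup_x|B(x)|$, where $B$ is a Brownian bridge.*

By a diagonal argument, $\epsilon$ may tend to zero slowly. Detecting a change is therefore equivalent to finding a direction with $\sqrt T\,\mathcal E_1\to\infty$. Every detection boundary is attained by one projection, including its constant. This covers dense, sparse and cone constrained changes, with known, structured or unrestricted covariance. The direction $\hat p$ need not estimate the oracle consistently.

**Remark 2.1.** Some condition on the errors is needed in a). With Rademacher errors a test can detect arbitrarily small changes, whereas $\mathcal E_1\le\|\Sigma^{-1/2}\Delta\|$ for every direction.

### 2.3 Power of several projections

We next compare whole power functions, and allow several changes. Divide the time axis into $G\ge2$ cells of $\ell$ consecutive observations. Let the mean in cell $c$ be $\mu+\Delta_c$, where
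$$
\boldsymbol\Delta=(\Delta_1,\dots,\Delta_G)\in\mathbb H=\Big\{x\in(\mathbb R^d)^G:\ \sum_cx_c=0\Big\}.
$$
The $i$-th *round* is the subseries formed by the $i$-th observation of each cell. Its inner product with $\mathbf p\in\mathbb H$ does not depend on $\mu$. A projected CUSUM contrast corresponds to $p_c=w_cp$ with scalar weights $w_c$.

**Definition 2.2.** Choose $J$ disjoint groups of rounds, with means $\bar{\mathbf X}_1,\dots,\bar{\mathbf X}_J$. Let $\mathcal R$ consist of the residuals of the rounds from their group means, multiplied by one independent random sign per group. Let $R_0\ge0$ be a function of $\mathcal R$, and let $\mathbf p_j\in\mathbb H$ be a function of $\mathcal R,\bar{\mathbf X}_1,\dots,\bar{\mathbf X}_{j-1}$. Put
$$
R_j=R_{j-1}+\big[\langle\mathbf p_j,\bar{\mathbf X}_j\rangle\big]_{R_{j-1}/2},\qquad [x]_a=\max(-a,\min(x,a)).
$$
The *sequential projection test* rejects with probability $\min(1,R_J)$.

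This is a test by betting in the sense of Shafer (2021), and its size follows from its form.

**Lemma 2.3.** *If $\boldsymbol\Delta=0$ and $\mathcal A$.3 holds, the rejection probability is at most $\mathrm ER_0$.*

Let $\psi$ be any test based on $\ell$ rounds. Write $\beta_\psi(\boldsymbol\Delta,\Sigma)$ for its rejection probability under $\mathcal A$.1 at $\mu=0$. Write $\alpha_\psi$ for its conditional rejection probability at $\boldsymbol\Delta=0$, given the grand mean and the residuals within cells.

**Theorem 2.4.** *For every $0<\epsilon<1$ there are $J$ and $\ell_0$, depending only on $\epsilon$, such that the following holds for all $d$, $G$, $\ell\ge\ell_0$ and $\psi$.*

*a) There is a sequential projection test $\psi^*$ with $J$ groups, based on $\lceil(1+\epsilon)\ell\rceil$ rounds, such that under $\mathcal A$.1 and for all $\mu,\boldsymbol\Delta,\Sigma$,*
$$
\mathrm ER_0\le\beta_\psi(0,\Sigma)+\epsilon,\qquad \mathrm E\psi^*\ge\beta_\psi(\boldsymbol\Delta,\Sigma)-\epsilon .
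$$

*b) For $0<\alpha<1$, start the same test from the constant $R_0=\alpha+\epsilon$. It then has size at most $\alpha+\epsilon$ under $\mathcal A$.3. Its power under $\mathcal A$.1 is at least*
$$
\beta_\psi(\boldsymbol\Delta,\Sigma)-\epsilon-\mathrm P(\alpha_\psi>\alpha+\epsilon/4).
$$

Thus no test has a Pitman efficiency greater than one relative to the class of projection tests. For benchmarks with asymptotic conditional level $\alpha$, part b) shows that validity under all symmetric errors costs no power either.

**Remark 2.2.** The cell length may stay equal to $\ell_0$ while $G\to\infty$. Moving a change $\Delta$ to the nearest cell boundary alters the law of either series by at most $\sqrt{\ell_0}\,\|\Sigma^{-1/2}\Delta\|$ in total variation. For a bounded number of changes with $\|\Sigma^{-1/2}\Delta\|\to0$, the theorem therefore covers arbitrary unknown locations.

## 3 High dimensional efficiency under prior information

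Since tests can be turned into projections, a bound on projections is a bound on all tests. In this section $g$ is given, so the data are $Y\sim N(\theta,\Sigma)$ as in (2.1) and noise vectors $D_n=(W_1,\dots,W_n)$. Expectations include the prior.

### 3.1 Known direction of change

Let $\theta$ be fixed, and let $\Sigma$ have any prior with $\mathrm E\operatorname{tr}(\Sigma+\Sigma^{-1})<\infty$. Put
$$
\widehat\Sigma_n=\mathrm E[\Sigma\mid D_n],\qquad Q_n=\theta^\top\widehat\Sigma_n^{-1}\theta=\max_{p\ne0}\frac{\langle p,\theta\rangle^2}{\mathrm E[\|p\|_\Sigma^2\mid D_n]} .
$$
The maximiser $\widehat\Sigma_n^{-1}\theta$ is a misscaled oracle in the terminology of Aston and Kirch. We compare it with the Fisher information of the whole experiment about the size of the change. In variational form this is
$$
\mathcal J_n=\sup_f\frac{\big(\mathrm E\langle\nabla f(W,D_n),\theta\rangle\big)^2}{\mathrm Ef(W,D_n)^2}.
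$$
Here $W$ is a further noise vector, and $f$ ranges over bounded Borel functions that are continuously differentiable in the first argument, with bounded gradient.

**Theorem 3.1.** *In every dimension and for every such prior,*
$$
\mathrm EQ_n\le\mathcal J_n\le\mathrm EQ_{n+3}.
$$

The left inequality is that of Cramér and Rao. The known upper bound for Gaussian mixtures is the oracle value $\mathrm E\,\theta^\top\Sigma^{-1}\theta$ (Eskenazis and Gavalakis, 2024). That bound amounts to revealing $\Sigma$, and can be far larger when $d>n$.

**Corollary 3.2.** *Let $d$, $\theta$ and the prior depend on $n$. Suppose that $Q_n\to q\in(0,\infty)$ in probability and that $\mathrm EQ_{n+3}\to q$. Then every test with average size at most $\alpha\in(0,1)$ has average power at most*
$$
\Phi\big(\Phi^{-1}(\alpha)+\sqrt q\big)+o(1),
$$
*where $\Phi$ is the standard normal distribution function. The bound is attained by the one-sided $t$-test based on $\langle\widehat\Sigma_n^{-1}\theta,Y\rangle$, with the variance estimated from $k_n\to\infty$ further noise vectors. This test has exact size $\alpha$ for every $\Sigma$.*

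**Case $\mathcal C$.1 (Unknown scale).** Let $d=1$, $\theta=1$ and $1/\Sigma\sim\chi^2_k/k$ with $k>2$. Then $W$ has a $t_k$ distribution, so $\mathcal J_0=(k+1)/(k+3)$. The posterior of $1/\Sigma$ given $D_m$ is a Gamma distribution with shape $(k+m)/2$. Hence
$$
Q_m=\frac{k+m-2}{k+m}\,\mathrm E[\Sigma^{-1}\mid D_m],\qquad \mathrm EQ_2<\mathcal J_0=\mathrm EQ_3 .
$$
So the upper bound in Theorem 3.1 is attained, and it fails with two vectors in place of three.

**Case $\mathcal C$.2 (Unknown eigenvectors).** Let $\Sigma$ have given eigenvalues and Haar distributed eigenvectors. By symmetry, $\widehat\Sigma_n$ has the sample eigenvectors $v_i$, with eigenvalues $\mathrm E[v_i^\top\Sigma v_i\mid D_n]$. These are the posterior means of the shrinkage targets of Ledoit and Péché (2011). Robinson, Malinas and Hero (2021) optimised detectors of this type within a class of shrinkage rules. Corollary 3.2 compares them with all tests.

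Suppose further that the eigenvalues lie in a fixed interval $[c,C]\subset(0,\infty)$, that $d/n\to\infty$, and that $d\|\theta\|^2/\operatorname{tr}\Sigma\to q$. The matrix $\widehat\Sigma_n$ has trace $\operatorname{tr}\Sigma$ and eigenvalues in $[c,C]$. It is scalar on the orthogonal complement of the data, so it equals $\operatorname{tr}\Sigma/d+O(n/d)$ there. The part of $\theta$ in the span of the data has mean square $\|\theta\|^2n/d$. The same holds with $n+3$ vectors, and the corollary applies. Since $\|\theta\|^4/\theta^\top\Sigma\theta\to q$ in probability, the pre-oracle $p=\Delta$ attains the envelope. No test can improve on ignoring the covariance in this case.

### 3.2 Unknown direction of change

**Theorem 3.3.** *Let $(\theta,\Sigma)$ have any prior with finite first moments, and let $0<s<1$. Let $\hat\theta$ and $\widehat\Sigma$ be the posterior means given $V\sim N(\theta,(1-s^2)\Sigma)$ and $n+4$ noise vectors. The power function $\beta$ of any test based on $(Y,D_n)$ satisfies*
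$$
\mathrm E\big[\beta(\theta,\Sigma)-\beta(0,\Sigma)\big]\le\frac1{2s}\Big(\mathrm E\,\hat\theta^\top\widehat\Sigma^{-1}\hat\theta\Big)^{1/2}.
$$

Impossibility results under unknown covariance thus require only two posterior means. For example, take $\Sigma=\mathrm{Id}$, $\theta\sim N(0,\rho^2\mathrm{Id}/d)$ and $s^2=1/2$. The bound is then at most $\rho^2/\sqrt d$, which recovers the fact that the loss $d^{1/4}$ is unavoidable.

## 4 Conclusions

Data driven projections are as efficient as any test, however little is known about the covariance. One projection suffices for detection boundaries, and finitely many suffice for power functions. For a known direction, the posterior mean of the covariance is the right scaling.

The comparisons of power concern independent Gaussian errors. The directions in Section 2 are built from a benchmark test, so a good benchmark is still needed in any given problem. Our value of $\ell_0$ is large. It remains open whether the conditional level term in Theorem 2.4 b) can be removed, and whether the results extend to unknown serial dependence, where exact noise vectors are not available.

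## 5 Proofs

**Proof of Lemma 2.1.** Write $W_\omega=\sum_i\omega_iW_i$. Each $W_\omega$ is $N(0,\Sigma)$, which gives the first assertion. The pair $(W_\omega,W_{\omega'})$ has cross covariance $\rho\Sigma$, where $\rho=\langle\omega,\omega'\rangle$. Put $K(\rho)=\mathrm Ef(W_\omega)f(W_{\omega'})$. Gaussian integration by parts (Price, 1958) gives
$$
K'(\rho)=\mathrm E\,\nabla f(W_\omega)^\top\Sigma\,\nabla f(W_{\omega'}),\qquad |\rho|<1 .
$$
For independent $\omega,\omega'$ with law $\sigma$, the variable $\rho$ is uniform on $[-1,1]$. Therefore
$$
\mathrm E\|\mathcal Lf\|_\Sigma^2=\frac12\int_{-1}^1K'(\rho)\,d\rho=\frac12\Big(\mathrm Ef(W_1)^2-\mathrm Ef(W_1)f(-W_1)\Big),
$$
which is (2.2). ∎

The next two results are stated for an arbitrary Euclidean space, in which noise vectors are $N(0,\Gamma)$ with $\Gamma$ unknown. Let $D$ be an independent nondegenerate Gaussian vector of further noise. Let $\psi(y,D)\in[0,1]$ be a test, and put $\beta(\theta)=\mathrm E\psi(\theta+W,D)$. For $0<s\le1$ and $m$ independent triples $W^{(i)}$ of noise vectors, define
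$$
u(y)=\mathrm E[\psi(y+sW,D)\mid D],\qquad
\hat u(y)=\frac1m\sum_{i=1}^m\int_{S^2}\psi\big(y+sW^{(i)}_\omega,D\big)\,\sigma(d\omega). \tag{5.1}
$$
The function $\hat u$ is computed without $\Gamma$. Let $I(x)=\varphi(\Phi^{-1}(x))$, where $\varphi=\Phi'$. By the Neyman–Pearson lemma,
$$
\mathrm E[ZU]\le I(\mathrm EU)\qquad\text{for }Z\sim N(0,1),\ 0\le U\le1. \tag{5.2}
$$

**Lemma 5.1.** *We have $\|\nabla u\|_\Gamma\le I(u)/s$. If the point $y$ is independent of $D$ and of the triples, then $\mathrm E[\hat u(y)\mid y,D]=u(y)$ and*
$$
\mathrm E\big(\hat u(y)-u(y)\big)^2\le\frac1{4m},\qquad
\mathrm E\|\nabla\hat u(y)-\nabla u(y)\|_\Gamma^2\le\frac1{4ms^2},\qquad
\mathrm E\|\nabla\hat u(y)\|_\Gamma^2\le\frac1{4s^2}.
$$

**Proof.** If $v^\top\Gamma^{-1}v=1$, then $s\langle\nabla u(y),v\rangle=\mathrm E[\psi(y+sW,D)\,v^\top\Gamma^{-1}W\mid D]$. So (5.2) gives the first bound, which is well known (Bakry and Ledoux, 1996).

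Given $y$ and $D$, the value $\hat u(y)$ is an average of $m$ independent variables in $[0,1]$ with mean $u(y)$. For smooth $\psi$, the vector $s\nabla\hat u(y)$ is an average of $m$ independent copies of $\mathcal Lf$, where $f(w)=\psi(y+sw,D)$. By Lemma 2.1, each copy has mean $s\nabla u(y)$ and mean square norm at most $1/4$. This proves the remaining bounds for smooth $\psi$.

For Borel $\psi$ we must define $\nabla\hat u$. Take mollifications $\psi_k\to\psi$ almost everywhere. Since $(y+sW,D)$ has a density, Lemma 2.1 gives
$$
\mathrm E\|\nabla\hat u_k(y)-\nabla\hat u_l(y)\|_\Gamma^2\le s^{-2}\,\mathrm E(\psi_k-\psi_l)^2(y+sW,D)\to0 .
$$
Below, $y$ is always a linear function of the data, and the laws of the data under different parameters are mutually absolutely continuous. Hence one Borel function of the data is the $L^2$ limit under all parameters. We call it $\nabla\hat u(y)$, and the bounds pass to the limit. ∎

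We also use the rotation argument of Maurey and Pisier (Pisier, 1986). Let $s<1$ and $r=\sqrt{1-s^2}$. Let $V\sim N(\theta,r^2\Gamma)$ and a noise vector $W_0$ be independent of each other, of $D$ and of the triples. Put
$$
V_\phi=\sin\phi\,V+\cos\phi\,rW_0,\qquad Z_\phi=\cos\phi\,(V-\theta)-\sin\phi\,rW_0 .
$$
Then $dV_\phi/d\phi=\cos\phi\,\theta+Z_\phi$, and $Z_\phi\sim N(0,r^2\Gamma)$ is independent of $V_\phi$. Let $h=F(\hat u)$, where $F$ is continuously differentiable on a compact interval containing the values of $\psi$. Integrating over $\phi$ gives
$$
h(V)-h(rW_0)=\langle q,\theta\rangle+M, \tag{5.3}
$$
where
$$
q=\int_0^{\pi/2}\cos\phi\,\nabla h(V_\phi)\,d\phi,\qquad M=\int_0^{\pi/2}\langle\nabla h(V_\phi),Z_\phi\rangle\,d\phi .
$$
For Borel $\psi$, take the limit of the preceding proof in $L^2(\mathrm P\otimes d\phi)$. If $\mathrm E\|\nabla h(V_\phi)\|_\Gamma^2\le B^2$ for all $\phi$, then independence and Minkowski's inequality yield
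$$
\mathrm E\|q\|_\Gamma^2\le B^2,\qquad \mathrm EM=0,\qquad \mathrm EM^2\le(\pi B/2)^2. \tag{5.4}
$$

The following proposition says that whenever a test of very small size rejects, a good direction can be found.

**Proposition 5.2.** *Given $s_0,\eta\in(0,1)$ and $L>0$, there are $\gamma>0$ and $m$ with the following property. For every test $\psi$ and every $s\in[s_0,1)$ there is a function $q$ of $V$, $D$ and $3m+1$ noise vectors such that, whenever $\beta(0)\le\gamma$,*
$$
\mathrm E\|q\|_\Gamma^2\le9/s_0^2,\qquad \mathrm E\big[\psi(V+sW,D)\,1_{\{\langle q,\theta\rangle<L\}}\big]\le\eta .
$$
*Here $W$ is a further independent noise vector.*

**Proof.** Let $\gamma<1/2$ and $m=\lceil\gamma^{-2}\rceil$. Form $u$ and $\hat u$ from $\psi_\gamma=\gamma+(1-2\gamma)\psi$, so that they take values in $[\gamma,1-\gamma]$. Use (5.3) with $h=\Phi^{-1}(\hat u)$.

The function $I$ is concave and vanishes at $0$ and $1$, so $I(x)/x$ decreases and $I(x)/(1-x)$ increases. It follows that $I(\hat u)\ge\gamma/2$ and $I(u)/I(\hat u)\le1+|\hat u-u|/\gamma$. Hence
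$$
\|\nabla h\|_\Gamma=\frac{\|\nabla\hat u\|_\Gamma}{I(\hat u)}
\le\frac1s\Big(1+\frac{|\hat u-u|}\gamma\Big)+\frac2\gamma\|\nabla\hat u-\nabla u\|_\Gamma .
$$
By Lemma 5.1, (5.4) holds with $B=3/s_0$. This is the first assertion.

For the second, consider the events
$$
E_1=\{\hat u(rW_0)>\sqrt\gamma\},\qquad E_2=\{M>10/(s_0\sqrt\eta)\},\qquad E_3=\{\hat u(V)<\eta/4\}.
$$
Since $\mathrm E\hat u(rW_0)\le\gamma+\beta(0)\le2\gamma$, we have $\mathrm P(E_1)\le2\sqrt\gamma$. By (5.4), $\mathrm P(E_2)\le\eta/4$. Since $\psi\le\psi_\gamma+\gamma$ and $\mathrm E|\hat u(V)-u(V)|\le\gamma$,
$$
\mathrm E[\psi(V+sW,D)1_{E_3}]\le\gamma+\mathrm E[u(V)1_{E_3}]\le2\gamma+\eta/4 .
$$
Outside the three events, (5.3) gives
$$
\langle q,\theta\rangle\ge\Phi^{-1}(\eta/4)-\Phi^{-1}(\sqrt\gamma)-10/(s_0\sqrt\eta).
$$
Choose $\gamma$ so small that the right side is at least $L$ and $2\sqrt\gamma+2\gamma\le\eta/2$. ∎

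**Proof of Theorem 2.2.** Consider the benchmark test at the location $\vartheta_0$, with $\mu$ chosen so that the grand mean is centred. By (2.1), it is a function $\psi(Y,D)$ of $Y\sim N(\kappa_n\Delta,\Sigma)$ and $n-1$ noise vectors, where $\kappa_n^2/n\to\vartheta_0(1-\vartheta_0)$. Its error probabilities tend to zero uniformly on $\Theta_n$.

*Candidate directions.* Reserve the observations with $t\equiv0\pmod b$ for testing, and those with $t\equiv1\pmod b$ for selection. Divide $[\vartheta_0,1-\vartheta_0]$ into $b$ equal intervals $[a_{i-1},a_i]$. For each $i$, form two samples from the unreserved observations: those with $t/T\le a_{i-1}$ and those with $t/T>a_i$. Their sizes are
$$
n_1=(1-2/b)a_{i-1}T+O(1),\qquad n_2=(1-2/b)(1-a_i)T+O(1).
$$
Moreover,
$$
\frac1{a_{i-1}}+\frac1{1-a_i}\le\frac1{\vartheta_0(1-\vartheta_0)}+\frac1{b\vartheta_0^2}.
$$
We can therefore fix $b=b(\epsilon,\vartheta_0)$ such that, for large $n$ and all $i$,
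$$
1-s^2:=\kappa_n^2\Big(\frac1{n_1}+\frac1{n_2}\Big)\le\frac1{1+\epsilon/2},\qquad n_1+n_2-2\ge(1+\epsilon/2)n .
$$
Let $V$ be $\kappa_n$ times the second sample mean minus the first. If $\vartheta\in[a_{i-1},a_i]$, then $V\sim N(\kappa_n\Delta,(1-s^2)\Sigma)$ with $s^2\ge\epsilon/3$. The two samples then also supply $n_1+n_2-2$ noise vectors independent of $V$.

Apply Proposition 5.2 with $s_0^2=\epsilon/3$. Let $L\to\infty$ and $\eta\to0$ so slowly that $m\le\sqrt n$ and the size of the benchmark stays below $\gamma$. This gives a direction $q_i$ for each $i$; replace it by a fixed unit vector if it vanishes. For an interval containing $\vartheta$, we have $\|q_i\|_\Sigma=O_P(1)$ and
$$
\mathrm P\big(\langle q_i,\kappa_n\Delta\rangle<L\big)\le\eta+1-\beta(\kappa_n\Delta)\to0 .
$$
Thus $\max_i\sqrt T\,\mathcal E_1(\Delta,q_i)\to\infty$ in probability, uniformly.

*Selection.* Project the selection sample onto $q_i$. Let $t_i$ be the two-sample $t$-statistic that compares $t/T\le\vartheta_0$ with $t/T>1-\vartheta_0$. Given $q_i$, it has a noncentral $t$ distribution. So, uniformly in the parameters,
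$$
|t_i|=\big(c_T\sqrt T\,\mathcal E_1(\Delta,q_i)+O_P(1)\big)(1+o_P(1)),\qquad c_T\to c>0 .
$$
Let $\hat p$ be the candidate with the largest $|t_i|$. As $b$ is fixed, $\sqrt T\,\mathcal E_1(\Delta,\hat p)\to\infty$ uniformly in probability.

*Testing.* The direction $\hat p$ is independent of the testing sample. Write $\mathcal E=\mathcal E_1(\Delta,\hat p)$. We have $\hat\tau\le\|\hat p\|_\Sigma(\mathcal E+O_P(1))$. Evaluating the partial sum at the change point gives, for large $n$,
$$
\mathcal C\ge\frac{\vartheta_0\sqrt{T_b}\,\mathcal E/4-O_P(1)}{\mathcal E+O_P(1)}\to\infty .
$$
This proves a).

Under $H_0$ and $\mathcal A$.2, and given $\hat p$, the variables $\langle\hat p,e_{jb}\rangle/\|\hat p\|_\Sigma$ are i.i.d. with variance one and $\nu$-th absolute moment at most $C$. The functional central limit theorem and the law of large numbers for triangular arrays give b), as in Aston and Kirch (2014). ∎

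**Proof of Lemma 2.3.** Reverse the errors of group $j$ together with its random sign. This preserves the joint law, $\mathcal R$ and the other group means, and it reverses $\langle\mathbf p_j,\bar{\mathbf X}_j\rangle$. Truncation is an odd function, so $(R_j)$ is a nonnegative martingale given $\mathcal R$. Hence $\mathrm E\min(1,R_J)\le\mathrm ER_0$. ∎

**Proof of Theorem 2.4.** We let $R_j$ track the conditional rejection probability of $\psi$, a quantity familiar from adaptive designs (Müller and Schäfer, 2004). Tracking is analysed only under the null. Its failure is then itself a test of very small size, to which Proposition 5.2 applies.

Put $\eta=\epsilon/4$ and choose the constants in the following order.

- Take an integer $K$ with $(3/2)^K\eta/2\ge1$.
- Take $L>1$ with $576K^2/(\epsilon^2(L-1)^2)\le\eta$.
- Take $\gamma$ and $m'$ from Proposition 5.2 for $s_0^2=\epsilon/8$, $\eta$ and $L$.
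- Take $N$ as large as Step 2 requires, with $m=N^3\ge8/\epsilon^3$.
- Finally take $\ell_0$ large.

*Step 1: the groups.* Let $P$ be the orthogonal projection onto $\mathbb H$, and let $\Gamma$ be the restriction of $\mathrm{Id}\otimes\Sigma$ to $\mathbb H$. At $\mu=0$, the benchmark is a function $\psi(Y,D)$ with $Y\sim N(\theta,\Gamma)$ and $\theta=\sqrt\ell\,\boldsymbol\Delta$. Here $D$ consists of the grand mean and the contrasts within cells. It is independent of $Y$ and can be generated from $\ell$ rounds of pure noise.

Use $N$ groups of size $b_1$, then $N$ groups of size $b_2$, then $K$ groups of size $b_3$, where
$$
b_1=\Big\lceil\frac{(1+\epsilon/4)\ell}N\Big\rceil,\qquad b_2=\Big\lceil\frac{\epsilon\ell}{4N}\Big\rceil,\qquad b_3=\Big\lceil\frac{\epsilon\ell}{4K}\Big\rceil .
$$
For large $\ell$, these $J=2N+K$ groups contain at most $(1+\epsilon)\ell$ rounds. Their residuals give at least $(1+\epsilon/2)\ell$ rounds of pure noise, independent of the group means. We use $\ell$ of them for $D$. Applying $P$ to the others supplies the $3m+N(3m'+1)$ noise vectors needed below.

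*Step 2: tracking.* For $j\le N$ put
$$
\xi_j=\frac{\sqrt\ell}NP\bar{\mathbf X}_j\sim N(\theta/N,\delta\Gamma),\qquad \delta=\frac{\ell}{N^2b_1},\qquad Y_j=\sum_{i\le j}\xi_i .
$$
Then $1/2\le N\delta\le1-\epsilon/5$. For $0\le j\le N$, define $u_j$ and $\hat u_j$ by (5.1) with $s_j^2=1-j\delta$, using the same $m$ triples. Thus $u_0(0)=\alpha_\psi$ and $\mathrm E\hat u_N(Y_N)=\beta(\theta)$. Put
$$
x_j=\langle\nabla\hat u_{j-1}(Y_{j-1}),\xi_j\rangle,\qquad S_j=\hat u_0(0)+\sum_{i\le j}x_i .
$$
Say that step $j$ *fails* if $|x_j|>\eta/2$ or $|S_j-\hat u_j(Y_j)|>\eta$. Let $A$ be the event that some step fails. We claim that $\mathrm P(A)\le\gamma$ when $\theta=0$.

Fix $y$ and $D$, and let $\sum_kf_k$ be the Hermite expansion of $w\mapsto\psi(y+s_{j-1}w,D)$ under $N(0,\Gamma)$. Mehler's formula gives
$$
u_j(y+\xi_j)=\sum_{k\ge0}\rho^kf_k(\xi_j/\sqrt\delta),\qquad \rho^2=\frac{\delta}{s_{j-1}^2}\le\min\Big(1,\frac5{\epsilon N}\Big).
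$$
The terms with $k=0$ and $k=1$ are $u_{j-1}(y)$ and $\langle\nabla u_{j-1}(y),\xi_j\rangle$. The second of these is centred normal with variance at most $\rho^2/4$. The sum of the remaining terms is centred with variance at most $\rho^4/4$.

Now take $y=Y_{j-1}$. The remainders are martingale differences with total variance at most $25/(4\epsilon^2N)$. By Doob's inequality, their maximal partial sum tends to zero in probability as $N\to\infty$. By the normal tail bound, so does the largest of the $N$ linear terms.

Replacing $u$ by $\hat u$ introduces $2N+1$ errors: one in each value $u_j(Y_j)$ and one in each linear term. By Lemma 5.1, each has second moment at most $1/(4m)$. Their absolute sum therefore has mean at most $(2N+1)/(2N^{3/2})$. All these bounds are uniform in $d,G,\Sigma,\psi$, so the claim holds for large $N$.

*Step 3: a direction on the event $A$.* The indicator $1_A$ is a test based on $\boldsymbol\xi=(\xi_1,\dots,\xi_N)$ and on noise. The vector $\boldsymbol\xi$ has mean $\boldsymbol\theta=(\theta/N,\dots,\theta/N)$ and covariance $\boldsymbol\Gamma=\delta\,\mathrm{Id}\otimes\Gamma$.

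Define $\mathbf V$ like $\boldsymbol\xi$, but with group $j$ pooled with group $N+j$. Then $\boldsymbol\xi=\mathbf V+s\mathbf W$, where $\mathbf W\sim N(0,\boldsymbol\Gamma)$ is independent of $\mathbf V$ and of all noise vectors, and $s^2=b_2/(b_1+b_2)\ge\epsilon/8$.

Apply Proposition 5.2 in $\mathbb H^N$ to the test $1_A$. Call the result $\mathbf q=(q_1,\dots,q_N)$ and put $\bar q=N^{-1}\sum_jq_j$. We have $\langle\bar q,\theta\rangle=\langle\mathbf q,\boldsymbol\theta\rangle$ and $\|\bar q\|_\Gamma^2\le\|\mathbf q\|_{\boldsymbol\Gamma}^2/(N\delta)$. Hence, for every $\theta$,
$$
\mathrm P\big(A,\ \langle\bar q,\theta\rangle<L\big)\le\eta,\qquad \mathrm E\|\bar q\|_\Gamma^2\le144/\epsilon .
$$
The vectors $\zeta_k=\sqrt\ell P\bar{\mathbf X}_{2N+k}$, $k\le K$, are independent of $\bar q$. They have mean $\theta$ and covariance at most $(4K/\epsilon)\Gamma$. Chebyshev's inequality and the choice of $L$ give
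$$
\mathrm P\Big(A,\ \min_k\langle\bar q,\zeta_k\rangle<1\Big)\le2\eta . \tag{5.5}
$$

*Step 4: the test.* For $j\le N$, choose $\mathbf p_j$ so that the projection equals $x_j$, provided that no earlier step has failed. On $A$, take $\mathbf p_{2N+k}=\sqrt\ell\,\bar q$ for $k\le K$. Set all other $\mathbf p_j$ to zero.

Suppose that $c:=R_0-\hat u_0(0)\ge2\eta$. By induction, as long as no step fails, truncation is inactive and
$$
R_j=S_j+c\ge\hat u_j(Y_j)+\eta\ge\eta .
$$
So $R_J\ge\hat u_N(Y_N)$ outside $A$.

On $A$, the first failing step leaves $R_j\ge\eta/2$. Outside the event in (5.5), each of the last $K$ steps then takes $R$ to at least $\min(3R/2,R+1)$, so that $R_J\ge1$. Altogether,
$$
\mathrm E\min(1,R_J)\ge\beta(\theta)-2\eta-\mathrm P(c<2\eta).
$$

For a), take $R_0=\hat u_0(0)+2\eta$, which has mean $\beta(0)+\epsilon/2$. For b), Lemma 5.1 gives
$$
\mathrm P(c<2\eta)=\mathrm P\big(\hat u_0(0)>\alpha+\epsilon/2\big)\le\mathrm P(\alpha_\psi>\alpha+\epsilon/4)+\frac4{m\epsilon^2},
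$$
and the last term is at most $\epsilon/2$. The size bound is Lemma 2.3. ∎

**Proof of Theorem 3.1.** Apply Lemma 2.1 to $f(\cdot,D_n)$ with the vectors $W_{n+1},W_{n+2},W_{n+3}$, conditionally on $\Sigma$ and $D_n$. Since $\mathcal Lf$ is a function of $D_{n+3}$,
$$
\mathrm E\|\mathcal Lf\|_{\widehat\Sigma_{n+3}}^2=\mathrm E\|\mathcal Lf\|_\Sigma^2\le\mathrm Ef^2 .
$$
The Cauchy–Schwarz inequality now gives the upper bound:
$$
|\mathrm E\langle\nabla f,\theta\rangle|=|\mathrm E\langle\mathcal Lf,\theta\rangle|\le(\mathrm Ef^2)^{1/2}(\mathrm EQ_{n+3})^{1/2}.
$$

By Jensen's inequality, all $\mathrm EQ_j$ are at most $\mathrm E\,\theta^\top\Sigma^{-1}\theta<\infty$. So the Riesz representation theorem gives a score $\Lambda=\Lambda(W,D_n)$ with $\mathrm E\Lambda^2=\mathcal J_n$ and $\mathrm E[\Lambda f]=\mathrm E\langle\nabla f,\theta\rangle$.

Put $p=\widehat\Sigma_n^{-1}\theta$ and $U=\langle p,W\rangle$, so that $\mathrm EU^2=\mathrm EQ_n$. Truncation and dominated convergence give
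$$
\mathrm E[\Lambda F(U)]=\mathrm E[Q_nF'(U)] \tag{5.6}
$$
for every $F$ with bounded continuous derivative. Taking $F(x)=x$ yields
$$
0\le\mathrm E(\Lambda-U)^2=\mathcal J_n-\mathrm EQ_n, \tag{5.7}
$$
which is the lower bound. ∎

**Proof of Corollary 3.2.** Fatou's lemma and Theorem 3.1 show that $\mathrm EQ_n\to q$ and $\mathcal J_n\to q$. So $Q_n\to q$ in $L^1$, and $\Lambda-U\to0$ in $L^2$ by (5.7). By (5.6), the function $\chi_n(t)=\mathrm Ee^{itU}$ satisfies $\chi_n'(t)=-qt\chi_n(t)+o(1)$ locally uniformly. Hence $\chi_n(t)\to e^{-qt^2/2}$.

Since also $\chi_n(t)=\mathrm E\exp(-t^2\|p\|_\Sigma^2/2)$, we get $\|p\|_\Sigma^2\to q$ in probability. The noncentrality $Q_n/\|p\|_\Sigma$ of the $t$-test therefore tends to $\sqrt q$, and the test attains the bound.

The score $\Lambda$ converges in law to $N(0,q)$ and has bounded second moment. It can thus be coupled with a standard normal $Z$ so that $\eta_n=\mathrm E|\Lambda-\sqrt qZ|\to0$. For a smooth test $\psi$ with values in $[\gamma,1-\gamma]$, put $\beta(a)=\mathrm E\psi(W+a\theta,D_n)$. By (5.2),
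$$
\beta'(a)=\mathrm E[\Lambda\,\psi(W+a\theta,D_n)]\le\sqrt q\,I(\beta(a))+\eta_n .
$$
Dividing by $I(\beta(a))$ and integrating gives
$$
\Phi^{-1}(\beta(1))\le\Phi^{-1}(\beta(0))+\sqrt q+\eta_n/I(\gamma).
$$
Mollification extends this to Borel tests with the same range. Apply it to $\gamma+(1-2\gamma)\psi$, and let first $n\to\infty$ and then $\gamma\to0$. ∎

**Proof of Theorem 3.3.** Use (5.3) with $h=\hat u$ and $m=1$, which requires four additional noise vectors. Given $(\theta,\Sigma)$, Lemma 5.1 and (5.4) show that $\langle q,\theta\rangle$ has mean $\beta(\theta,\Sigma)-\beta(0,\Sigma)$, and that $\|q\|_\Sigma^2$ has mean at most $1/(4s^2)$. Since $q$ is a function of $V$ and $D_{n+4}$,
$$
\mathrm E\langle q,\theta\rangle=\mathrm E\langle q,\hat\theta\rangle
\le\big(\mathrm E\|q\|_{\widehat\Sigma}^2\big)^{1/2}\big(\mathrm E\,\hat\theta^\top\widehat\Sigma^{-1}\hat\theta\big)^{1/2},
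\qquad \mathrm E\|q\|_{\widehat\Sigma}^2=\mathrm E\|q\|_\Sigma^2\le\frac1{4s^2}.
$$
This is the assertion. ∎
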